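\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\tg}{{\rm g}}
\newcommand{\te}{{\rm e}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ketbra}[2]{|{#1}\rangle\langle{#2}|}
\newcommand{\braket}[2]{\langle{#1}|{#2}\rangle}
\begin{document}
\title{Decoherence in nested environments:\\ The exact worst case at any coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an arbitrary driven central system of finite dimension, coupled to a
near environment that is damped by a Markovian far environment. We fix only the
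variance $g^2$ of the coupling and the rate $\lambda$ at which fluctuations of the
near environment relax, and determine the largest possible decoherence exactly,
at every time and for every ratio $\lambda/g$. Measured by the diamond distance
to the closest unitary evolution it equals $1-f(t)^2$, where $f$ is the amplitude
of the resonant damped Jaynes-Cummings model up to its first zero. The smallest
possible purity is found as well, and both improve monotonically with $\lambda$.
The error with respect to the ideal evolution never exceeds $2g^2t/\lambda$, and
the constant is optimal. A second bound requires no gap. It shows that cavity
dephasing and photon losses protect a driven atom at any temperature and detuning,
with or without the rotating wave approximation.
\end{abstract}

\section{Introduction}

Any device that stores or processes quantum information loses coherence to its
surroundings. The usual remedies act on the system itself, with pulses
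\cite{Viola} or with frequent measurements \cite{Kofman}. A passive alternative
exists when the system couples only to a ``near'' environment, because a stronger
coupling of the latter to a ``far'' environment can slow down the decoherence of
the system. This was found in the limit of strong damping \cite{Zanardi}, for
random matrix models with dephasing coupling \cite{MGS,GMS}, and numerically for
spin chains \cite{Gonzalez}. Torres and Seligman \cite{TS} followed the effect
through the whole range of couplings in two solvable Jaynes-Cummings (JC) models.
Their time-dependent solutions concern one undriven atom in a cavity that is
initially empty or in a Fock state. Later work has provided perturbative rates
for more general environments \cite{Burgelman} and rigorous error bounds for the
strong damping limit \cite{Burgarth19,Gong,Salzmann,CHL,Burgarth26}. These bounds
become useful when the damping dominates, and their constants involve operator
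norms of the perturbation and details of the dissipator.

It is therefore natural to ask how much protection is guaranteed at a given, not
necessarily large, damping. We shall answer this question exactly. Among all
nested environments with coupling variance at most $g^2$ and relaxation rate at
least $\lambda$, the largest decoherence at time $t$ is $1-f(t)^2$, where
\begin{equation}
 \ddot f+\lambda\dot f+g^2f=0,\qquad f(0)=1,\quad \dot f(0)=0,
 \label{feq}
\end{equation}
and $f$ is set to zero after its first zero. This is the amplitude of the
resonant photon loss model of Ref.~\cite{TS}. That model is thus the worst case,
and its solution bounds the decoherence of every other member of the class. The
dimensions, the temperature and the drive of the central system do not enter
except through $g$ and $\lambda$. Neither Gaussian statistics nor detailed balance
is assumed.

We first define the model and bound the reduced density matrix from below by the
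projector on a single vector. An estimate of this vector then yields the worst
case. After that we treat near environments without a gap, and return to the
cavity with dephasing and photon losses, now at finite temperature. Elementary
inequalities and the passage to infinite dimensions are given in the appendices.

\section{The model}

The central system has the Hilbert space $\mathbb C^d$, $d\ge2$, and a
Hamiltonian $H_{\rm c}(t)$ that depends continuously on time. It couples through
a self-adjoint operator $V$ to a near environment with Hilbert space
$\cH_{\rm n}$. The far environment enters through a Kossakowski-Lindblad generator
that acts on $\cH_{\rm n}$ only ($\hbar=1$),
\begin{equation}
 \dot\rho=-i[H_{\rm c}(t)+V,\rho]+\cL\rho,\qquad
 \cL\rho=-i[H_{\rm n},\rho]+\sum_k\cD[L_k]\rho ,
 \label{master}
\end{equation}
with $\cD[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. We write
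$T_t=e^{t\cL}$, and $T_t^\dagger$ for the corresponding evolution of observables.
The near environment starts, uncorrelated with the central system, in a stationary
state $\omega$ of $\cL$. This state may be pure or mixed and need not be unique.
We include the mean field in $H_{\rm c}$, so that $\Tr_{\rm n}(\omega V)=0$. The
derivations are written for finite-dimensional $\cH_{\rm n}$.
Appendix~\ref{appinf} extends Theorems~\ref{thm1} and \ref{thm2} to infinite
dimensions and unbounded operators.

Two numbers characterize the environment. We say that a model belongs to the class
$(g,\lambda)$, with $g>0$ and $\lambda\ge0$, if
\begin{equation}
 \|\Tr_{\rm n}(\omega V^2)\|\le g^2,\qquad
 \Var(T_t^\dagger A)\le e^{-2\lambda t}\Var(A)
 \label{class}
\end{equation}
for all $t\ge0$ and all bounded operators $A$ on $\cH_{\rm n}$. Here
$\Var(A)=\Tr(\omega A^\dagger A)-|\Tr(\omega A)|^2$. By differentiation, the second
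condition is equivalent to the Poincar\'e inequality
\begin{equation}
 \lambda\Var(A)\le\frac12\sum_k\Tr\left(\omega\,[L_k,A]^\dagger[L_k,A]\right).
 \label{poincare}
\end{equation}
The best $\lambda$ is the gap of the symmetric part of the generator in the
Gelfand-Naimark-Segal inner product. At fixed $\omega$ it does not depend on
$H_{\rm n}$, and it is proportional to the overall strength of the dissipators.

We work in the interaction picture with respect to $H_{\rm c}(t)$. The coupling
becomes $V(t)=U(t)^\dagger VU(t)$, where $U(t)$ is the ideal propagator of the
central system, and still satisfies Eq.~\eqref{class}. Let $\Lambda_t$ be the
channel that describes the reduced dynamics in this picture. We define the error
and the decoherence as
\begin{equation}
 E(t)=\tfrac12\|\Lambda_t-{\rm id}\|_\diamond,\qquad
 D(t)=\min_{W\ {\rm unitary}}\tfrac12\|\Lambda_t-W(\cdot)W^\dagger\|_\diamond .
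\end{equation}
Half the diamond norm is the largest trace distance between the two outputs, taken
over pure states of the central system and a spectator of dimension $d$
\cite{Watrous}. The difference between the two measures is that $D$ disregards
coherent effects such as Lamb shifts. Finally, $P(t)$ denotes the smallest purity
at time $t$ among all pure initial states of the central system.

\section{The coherent part of the state}
\label{seccoh}

We begin by replacing the master equation with an equation for a vector. Let $\cK$
be the space of operators $A\omega^{1/2}$ with the Hilbert-Schmidt inner product.
It contains the unit vector $\Omega=\omega^{1/2}$. The Kadison-Schwarz inequality
$(T_t^\dagger A)^\dagger(T_t^\dagger A)\le T_t^\dagger(A^\dagger A)$ and the
stationarity of $\omega$ show that
\begin{equation}
 C_t(A\Omega)=(T_t^\dagger A)\Omega
\end{equation}
defines a semigroup of contractions on $\cK$. We denote its adjoint by
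$S_t=e^{tG}$. For $\eta\in\cK$ and any $A$ we have
$\Tr[A^\dagger(S_t\eta)\Omega]=\langle C_t(A\Omega),\eta\rangle
=\Tr[A^\dagger T_t(\eta\Omega)]$, and hence
\begin{equation}
 (S_t\eta)\Omega=T_t(\eta\Omega).
 \label{intertwine}
\end{equation}
Both $C_t$ and $S_t$ leave $\Omega$ fixed, so they commute with the projector $Q$
on its orthogonal complement. Since $\Var(A)=\|Q(A\Omega)\|^2$,
Eq.~\eqref{class} states that $\|S_tQ\|\le e^{-\lambda t}$, or
\begin{equation}
 \cE(\eta):=-\re\langle\eta,G\eta\rangle\ge\lambda\|Q\eta\|^2 .
 \label{dirichlet}
\end{equation}

Let $\psi\in\cH=\mathbb C^d\otimes\mathbb C^d$ be the initial state of the central
system and the spectator. The operator $V(t)$ acts on $\cH\otimes\cK$ by left
multiplication and is self-adjoint there. We consider the solution of
\begin{equation}
 \dot\xi=-iV(t)\xi+G\xi,\qquad \xi(0)=\psi\otimes\Omega,
 \label{xieq}
\end{equation}
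and split it as $\xi=x\otimes\Omega+y$, with $x\in\cH$ and $y=Q\xi$. We claim that
the reduced state $\rho_{\rm c}(t)=(\Lambda_t\otimes{\rm id})(\ketbra\psi\psi)$
satisfies
\begin{equation}
 \rho_{\rm c}(t)\ge\ketbra{x(t)}{x(t)} .
 \label{dom}
\end{equation}
To prove this, add to $\cH$ one auxiliary level on which $V(t)$ vanishes. The
enlarged master equation is again of Lindblad form, so it preserves positivity.
Start it from $\ketbra{\psi\oplus1}{\psi\oplus1}\otimes\omega$. The diagonal blocks
of the solution are $\rho(t)$ and $\omega$. The off-diagonal block obeys
$\dot Z=-iV(t)Z+\cL Z$ with $Z(0)=\psi\otimes\omega$. By Eq.~\eqref{intertwine} it
equals $\xi(t)\Omega$, and therefore $\Tr_{\rm n}Z=x$. The trace over the near
environment gives
\begin{equation}
 \begin{pmatrix}\rho_{\rm c}&\ket x\\ \bra x&1\end{pmatrix}\ge0 ,
\end{equation}
and Eq.~\eqref{dom} is the positivity of the Schur complement. In particular
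$\|x\|\le1$.

Now define $B(t)x=V(t)(x\otimes\Omega)$. The absence of a mean field means that
$QB=B$, and $B^\dagger B=\Tr_{\rm n}(\omega V^2)$ gives $\|B\|\le g$.
Equation~\eqref{xieq} takes the form
\begin{equation}
 \dot x=-iB^\dagger y,\qquad \dot y=-iBx-iQVy+Gy .
 \label{xy}
\end{equation}
The term $-iQVy$ contains all the higher moments of the coupling. It does not
change $\|y\|$, and this is why the variance alone will control the result.

Off-diagonal blocks such as $Z$ are familiar objects. They describe generalized
fidelity amplitudes \cite{GMS}, two-sided master equations \cite{Gammelmark} and
the interference of channels \cite{Oi}. Here we combine them with a norm in which
the coupling is self-adjoint for every $\omega$.

\section{The worst case}
\label{secworst}

The solution of Eq.~\eqref{feq} is
\begin{equation}
 f(t)=e^{-\lambda t/2}\left(\cosh\mu t+\frac{\lambda}{2\mu}\sinh\mu t\right),
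 \qquad \mu=\sqrt{\lambda^2/4-g^2},
\end{equation}
understood as a limit if $\mu=0$. For $\lambda\ge2g$ it is always positive and we
put $t_0=\infty$. Otherwise its first zero is $t_0=\arccos(-\lambda/2g)/|\mu|$, and
we redefine $f(t)=0$ for $t\ge t_0$.

\begin{theorem}\label{thm1}
Every model of the class $(g,\lambda)$ satisfies
\begin{align}
 D(t)&\le1-f(t)^2 &&\text{for all } t, \label{mainD}\\
 P(t)&\ge p^2+\frac{(1-p)^2}{d-1},\quad p=\max\{f(t)^2,1/d\},
   &&\text{for all } t, \label{mainP}\\
 E(t)&\le1-f(t)^2 &&\text{whenever } f(t)\ge\tfrac12 . \label{mainE}
\end{align}
For every $d,g,\lambda$ and every $t$ in the stated range, each inequality is an
equality for some model of the class. The value $f(t)$ increases with $\lambda$,
strictly so for $0<t<t_0$.
\end{theorem}

To derive the inequalities we may assume $0<t<t_0$. Equations~\eqref{dirichlet}
and \eqref{xy} imply
\begin{equation}
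 \|\dot x\|\le g\|y\|,\qquad \frac{d}{dt}\|y\|\le g\|x\|-\lambda\|y\| .
\end{equation}
The second relation holds almost everywhere. Indeed, $\|y\|$ is locally Lipschitz,
and at a zero of $y$ its derivative vanishes if it exists. As long as $x\ne0$, the
ratio $q=\|y\|/\|x\|$ therefore obeys the Riccati inequality
\begin{equation}
 \dot q\le g-\lambda q+gq^2,\qquad q(0)=0 .
 \label{riccati}
\end{equation}
By Eq.~\eqref{feq}, the function $q_*=-\dot f/(gf)$ satisfies the same relation
with equality. Hence $\frac{d}{dt}(q-q_*)\le[g(q+q_*)-\lambda](q-q_*)$, and
Gronwall's lemma gives $q\le q_*$. We arrive at
\begin{equation}
 \int_0^t\frac{\|\dot x\|}{\|x\|}\,ds\le\int_0^tgq_*\,ds=-\ln f(t).
 \label{length}
\end{equation}
It follows that $\|x(t)\|\ge f(t)$. In particular $x$ cannot vanish before $t_0$,
and Eq.~\eqref{length} holds on the whole interval.

By Eq.~\eqref{dom}, the largest eigenvalue $r$ of the reduced state is at least
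$f^2$, and it is at least $1/d$ when the spectator is absent. The purity is then at
least $r^2+(1-r)^2/(d-1)$, which increases with $r\ge1/d$. This proves
Eq.~\eqref{mainP}.

For the trace distance we need the following fact, proved in
Appendix~\ref{appgeo}. Let $\rho\ge\ketbra xx$ be a state, $\psi$ a unit vector,
$m=\re\braket\psi x$ and $0\le\phi<1$. Then
\begin{equation}
 \tfrac12\bigl\|\rho-\ketbra\psi\psi\bigr\|_1\le1-\phi^2
 \label{geo}
\end{equation}
holds under either of the conditions
\begin{itemize}
\item[(a)] $\|x\|^2\le(1+\phi)m-\phi$;
\item[(b)] $\phi\ge\frac12$, $\|x\|=e^{-u}$ and $m=e^{-u}\cos\theta$, where $u\ge0$
and $u^2+\theta^2\le\ln^2\phi$.
\end{itemize}

Since Eq.~\eqref{xieq} is linear and does not involve the spectator, we have
$x(t)=(X\otimes1)\psi$ with a $d\times d$ matrix $X$ independent of $\psi$. Let
$X=W|X|$ be its polar decomposition. We have shown that $f\le|X|\le1$, so that
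$|X|^2\le(1+f)|X|-f$. Thus the vector $W^\dagger x=|X|\psi$ fulfils (a) with
$\phi=f$. Applying Eq.~\eqref{geo} to $W^\dagger\rho_{\rm c}W$ proves
Eq.~\eqref{mainD}.

To do without the correction $W$ we use Eq.~\eqref{length} in full. Write
$x=e^{-u}n$ with $\|n\|=1$, so that $u\ge0$ and
$\|\dot x\|^2/\|x\|^2=\dot u^2+\|\dot n\|^2$. The angle
$\theta=\arccos\re\braket\psi{n(t)}$ is at most the length $\int_0^t\|\dot n\|ds$ of
the path on the unit sphere. The triangle inequality in the plane then gives
\begin{equation}
 \sqrt{u^2+\theta^2}\le\int_0^t\sqrt{\dot u^2+\|\dot n\|^2}\,ds\le-\ln f(t).
\end{equation}
This is condition (b), and Eq.~\eqref{mainE} follows.

Let us now show that the bounds are attained. Take $H_{\rm c}=H_{\rm n}=0$, central
levels $\ket\te,\ket{\tg_1},\dots,\ket{\tg_{d-1}}$, environment levels
$\ket0,\dots,\ket{d-1}$, and
\begin{equation}
 V=\frac{g}{\sqrt{d-1}}\sum_{j=1}^{d-1}\ketbra{\tg_j,j}{\te,0}+{\rm H.c.},\qquad
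 L_j=\sqrt{2\lambda}\,\ketbra0j,\qquad \omega=\ketbra00 .
 \label{extremal}
\end{equation}
Here $\Tr_{\rm n}(\omega V^2)=g^2\ketbra\te\te$ and
$S_t\ketbra j0=e^{-\lambda t}\ketbra j0$ for $j\ge1$, so the model lies in the class
$(g,\lambda)$. For $d=2$ it is the resonant JC model with loss rate
$\kappa=2\lambda$, restricted to at most one photon. The states $\ket{\tg_j,0}$ are
stationary. The amplitudes $c$ of $\ket{\te,0}$ and $b$ of the symmetric combination
of the $\ket{\tg_j,j}$ obey $\dot c=-igb$ and $\dot b=-igc-\lambda b$, so that $c=f$
for $t\le t_0$. Consequently
\begin{align}
 \Lambda_t(\ketbra\te\te)&=f^2\ketbra\te\te+\frac{1-f^2}{d-1}\sum_j\ketbra{\tg_j}{\tg_j},\\
 \bra\te\Lambda_t(\ketbra\psi\psi)\ket\te&=f^2|\braket\te\psi|^2 .
\end{align}
The first line gives equality in Eq.~\eqref{mainP} if $f^2\ge1/d$. For any unitary
$W$, the second line with $\psi=W^\dagger\ket\te$ shows that the output is at trace
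distance at least $1-f^2$ from $W\psi$. Hence $E\ge D\ge1-f^2$. In the remaining
cases we lower the coupling in Eq.~\eqref{extremal}. By continuity it can be chosen
such that $t_0=t$, or such that $f(t)^2=1/d$.

Finally, let $q_*$ and $q_*'$ belong to $\lambda<\lambda'$. Their difference $z$
obeys $\dot z=[g(q_*+q_*')-\lambda]z+(\lambda'-\lambda)q_*'$ with $z(0)=0$. Since
$q_*'>0$ for $t>0$, so is $z$, and the equality in Eq.~\eqref{length} shows that
$f$ increases with $\lambda$. This completes the proof of Theorem~\ref{thm1}.

For a qubit with $f^2\ge\frac12$, Eq.~\eqref{mainP} reads $P\ge1-2f^2(1-f^2)$. This
is the purity of the initially excited atom of Ref.~\cite{TS} at resonance. For
$\lambda=0$ we have $f=\cos gt$, as in the Mandelstam-Tamm bound \cite{MT}. For
$\lambda\gg g$ we find $f\approx e^{-g^2t/\lambda}$, which is the Zeno regime. One
inequality thus connects both ends of the coupling range.

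A simple consequence is that, for all times,
\begin{equation}
 E(t)\le\frac{2g^2}{\lambda^2}\left(\lambda t-1+e^{-\lambda t}\right)
 \le\min\left\{g^2t^2,\ \frac{2g^2t}{\lambda}\right\}.
 \label{linear}
\end{equation}
Indeed, $\dot f=-g^2\int_0^te^{-\lambda(t-s)}f(s)ds$ and $0\le f\le1$ for $t\le t_0$.
Hence the middle expression, which increases with $t$, is at least $2(1-f)$. For
$f\ge\frac12$ we use Eq.~\eqref{mainE}, and for $f<\frac12$ the bound exceeds one.
The model \eqref{extremal} attains the first inequality to lowest order in $g$. At
long times $\lambda t\gg1$ it therefore shows that the factor $2$ in $2g^2t/\lambda$
cannot be reduced.

Some restriction on $f$ is necessary in Eq.~\eqref{mainE}. In the JC model with
detuning $\delta$ the amplitude obeys $\ddot c+(\lambda-i\delta)\dot c+g^2c=0$. For
$\delta=\lambda$, $t=2\pi\lambda/g^2$ and $g/\lambda\to0$ one finds $c\to-e^{-\pi}$
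and $f\to e^{-2\pi}$. The input $\sqrt r\ket{\te}\ket1+\sqrt{1-r}\ket{\tg}\ket0$ of
atom and spectator has fidelity $|rc+1-r|^2$, which tends to zero for
$r=1/(1+e^{-\pi})$. Thus $E\to1$, because of the Lamb shift. We do not claim that
the threshold $\frac12$ is the smallest possible.

The near environment may also start in another state $\omega_0$ whose support lies
in that of $\omega$. In finite dimensions we take
$\xi(0)=\psi\otimes\omega_0\omega^{-1/2}$. The proof of Eq.~\eqref{dom} is unchanged,
and $q(0)=\chi$ with $\chi^2=\Tr(\omega_0^2\omega^{-1})-1$. The inequalities
\eqref{mainD}--\eqref{mainE} then hold with $\dot f(0)=-g\chi$ in Eq.~\eqref{feq}.

We end this section with a comparison to earlier bounds. Burgarth {\it et al.}
\cite{Burgarth19,Burgarth26} obtain errors inversely proportional to the damping,
with constants that contain norms of the perturbation and of the spectral data of
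the dissipator. Gong {\it et al.} \cite{Gong} give an explicit bound, linear in time,
for decoherence-free subspaces with a dissipative gap much larger than $\|V\|$.
Carlen, Huse and Lebowitz \cite{CHL} treat the nested geometry in finite dimensions,
with constants that depend on the dissipator and on the norm of the Hamiltonian.
Salzmann \cite{Salzmann} allows unbounded dissipators and bounded perturbations, and
obtains the order $\ln\kappa/\kappa$ for photon losses. These works also control the
state of the damped part, and several of them cover more general stationary
manifolds or dissipative perturbations, which we do not. For the coherence of the
central system, Theorem~\ref{thm1} replaces such estimates by the exact extremum,
valid also at weak damping and for unbounded $V$. Bounds for protection by an energy
gap are given in Refs.~\cite{Marvian,Zhao}. Those of Ref.~\cite{Zhao} also single out
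the off-diagonal block of the perturbation and are asymptotically tight. That a
two-state model is extremal at fixed gap has a classical precedent in the Hoeffding
bound of Le\'on and Perron \cite{Leon}.

\section{Near environments without a gap}
\label{secgapless}

The rate $\lambda$ is fixed by the slowest fluctuation of the near environment, even
if the central system hardly couples to it. For pure dephasing of a thermal cavity it
is zero. A more suitable quantity is then a number $w>0$ such that
\begin{equation}
 \|B^\dagger y\|^2\le w\,\cE(y)\qquad\text{for all } y\in\mathbb C^d\otimes\cK .
 \label{wdef}
\end{equation}
This condition is not affected by the spectator or by the interaction picture. With
$\Gamma=-(G+G^\dagger)/2$, the smallest such number is $\|B^\dagger\Gamma^{-1}B\|$,
provided the range of $B$ lies in that of $\Gamma$. It is an operator version of the
norm used by Kipnis and Varadhan for Markov processes \cite{KV}. One can always take
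$w=g^2/\lambda$ if $\lambda>0$.

\begin{theorem}\label{thm2}
If Eq.~\eqref{wdef} holds, then $E(t)\le2wt$ for all $t$. For $wt\le2$,
\begin{equation}
 E(t)\le1-\left(\frac{2-wt}{2+wt}\right)^2 .
 \label{cayley}
\end{equation}
\end{theorem}

For the proof we note that Eq.~\eqref{xieq} gives
$\frac{d}{dt}\|\xi\|^2=-2\cE(y)$, while Eqs.~\eqref{xy} and \eqref{wdef} give
$\|\dot x\|^2\le w\cE(y)$. By the Cauchy-Schwarz inequality,
\begin{equation}
 \|x(t)-\psi\|^2\le t\int_0^t\|\dot x\|^2ds
 \le\frac{wt}2\left(1-\|\xi(t)\|^2\right)\le\frac{wt}2\left(1-\|x(t)\|^2\right).
\end{equation}
This is condition (a) with $\phi=(2-wt)/(2+wt)$, which proves Eq.~\eqref{cayley}. The
right-hand side of that equation is $8wt/(2+wt)^2\le2wt$, and for $wt>2$ the linear
bound is trivial. The model \eqref{extremal} has $w=g^2/\lambda$, so the factor $2$
is again optimal.

The number $w$ is subadditive. Suppose that $V=\sum_iV_i$ couples the central system
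to independent near environments with $\omega=\bigotimes_i\omega_i$ and
$\Tr_{\rm n}(\omega V_i)=0$. The range of $B_i$ lies in the subspace where the $i$th
factor is orthogonal to $\Omega_i$ and all other factors equal $\Omega_j$. These
subspaces are mutually orthogonal and invariant under $S_t$ and $S_t^\dagger$. If
$y_i$ are the corresponding components of $y$, then
\begin{equation}
 \|B^\dagger y\|\le\sum_i\sqrt{w_i\cE(y_i)}\le\Bigl(\sum_iw_i\Bigr)^{1/2}\cE(y)^{1/2}.
\end{equation}
Consequently
\begin{equation}
 E(t)\le2t\sum_i\frac{g_i^2}{\lambda_i}
 \label{register}
\end{equation}
for any Hamiltonian $H_{\rm c}(t)$. For an interacting register of $N$ qubits with
one fluctuator each, the bound grows like $N$, whereas $\|V\|^2$ can grow like $N^2$.

One may ask whether $\lambda$ can be replaced by the ordinary spectral gap of $\cL$.
It cannot. Take a three-level near environment with
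$H_{\rm n}=\kappa(\ketbra12+\ketbra21)$ and $L=\sqrt\kappa\ketbra02$. Every state
relaxes to $\omega=\ketbra00$, and the spectral gap is proportional to $\kappa$. The
coupling
\begin{equation}
 V=g(\sigma_+\ketbra01+\sigma_-\ketbra10)-H_{\rm n}
\end{equation}
to a qubit with $H_{\rm c}=0$ has zero mean and variance $g^2$. It disconnects level
$\ket1$ from the damping, so the qubit performs undamped Rabi oscillations and
$D(\pi/2g)=1$ for every $\kappa$.

Protection is recovered if $\|V\|$ is small enough. Let
$\tau=\int_0^\infty\|S_tQ\|dt$, which is finite for every finite-dimensional near
environment in which all states relax to $\omega$. Integration of Eq.~\eqref{xy}
gives $\sup\|y\|\le\tau(g+\|V\|\sup\|y\|)$, and $\|x-\psi\|\le gt\sup\|y\|$. By the
first step of Appendix~\ref{appgeo}, the trace distance is at most the operator norm
of $\ketbra\psi\psi-\ketbra xx$, and hence at most $2\|x-\psi\|$. Therefore
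\begin{equation}
 E(t)\le\frac{2g^2\tau t}{1-\tau\|V\|}\qquad\text{if }\tau\|V\|<1 .
\end{equation}

\section{Dephasing and photon losses at finite temperature}
\label{seccav}

We now return to the cavity of Ref.~\cite{TS} and let both mechanisms act together,
at a mean thermal photon number $\bar n$:
\begin{equation}
 \cL=-i\nu[a^\dagger a,\cdot\,]+\kappa(\bar n+1)\cD[a]+\kappa\bar n\cD[a^\dagger]
 +\gamma\cD[a^\dagger a].
 \label{cavity}
\end{equation}
The cavity starts in the thermal state. The atomic Hamiltonian is arbitrary, so that
detuning and driving are included. The JC coupling $V=g_0(a\sigma_++a^\dagger\sigma_-)$
has $g^2=g_0^2(\bar n+1)$. The Rabi coupling $V=g_0\sigma_x(a+a^\dagger)$ has
$g^2=g_0^2(2\bar n+1)$.

Appendix~\ref{appcav} identifies $\cK$ with the Fock space of two modes, with number
operators $N_1$ and $N_2$, on which $G$ is diagonal and
\begin{equation}
 \Gamma=\frac\kappa2(N_1+N_2)+\frac\gamma2(N_1-N_2)^2 .
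 \label{Gamma}
\end{equation}
The second mode is absent if $\bar n=0$. Thus Theorem~\ref{thm1} applies with
$\lambda=(\kappa+\gamma)/2$ at zero temperature, and with
$\lambda=\min\{\kappa,(\kappa+\gamma)/2\}$ otherwise. A coupling linear in $a$ and
$a^\dagger$ maps $\Omega$ into the subspace $N_1+N_2=1$, where
$\Gamma=(\kappa+\gamma)/2$. Hence $w=2g^2/(\kappa+\gamma)$, and Theorem~\ref{thm2} gives
\begin{equation}
 E(t)\le\frac{4g_0^2(\bar n+1)\,t}{\kappa+\gamma}\quad\text{(JC)},\qquad
 E(t)\le\frac{4g_0^2(2\bar n+1)\,t}{\kappa+\gamma}\quad\text{(Rabi)}.
 \label{cavitybound}
\end{equation}
These bounds hold at all values of the parameters, including the gapless case
$\kappa=0$. The two mechanisms enter only through the sum of their rates.

The dephasing model of Ref.~\cite{TS} starts from a Fock state $\omega=\ketbra nn$ with
$\kappa=0$. There $\cK$ is spanned by the operators $\ketbra kn$, which decay at the
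rates $\gamma(k-n)^2/2$. Theorem~\ref{thm1} applies with $\lambda=\gamma/2$ and
$g^2=g_0^2(n+1)$, now for every atomic state, detuning and drive.

\section{Conclusions}

The protection of a central system by a far environment follows from the variance of
the coupling and the Poincar\'e inequality \eqref{poincare} alone. Given these two
data, the largest decoherence and the smallest purity are known exactly at all times,
and the largest error is known exactly until it reaches $3/4$. For a qubit all three
are realized by the resonant JC model with photon losses. The solvable example of
Ref.~\cite{TS} therefore gives a guarantee for systems that cannot be solved.

What improves monotonically with the damping is this guarantee. An individual model,
for instance a strongly detuned atom, may first get worse as the damping grows, which
is the anti-Zeno effect \cite{Kofman}. It may also be insensitive to the far
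environment, as found for random matrices in the Fermi golden rule regime \cite{MGS}.
Equation~\eqref{linear} limits both kinds of behaviour: an error that grows like $rt$
is possible only while $\lambda\le2g^2/r$.

We have assumed a Markovian far environment that acts on the near environment only,
and an uncorrelated initial state. The largest error $E(t)$ at times with
$f(t)<\frac12$, where Lamb shifts can matter, remains open.

\appendix

\section{Estimates of the trace distance}
\label{appgeo}

Here we prove Eq.~\eqref{geo}. The operator $\ketbra\psi\psi-\rho$ is traceless and has
at most one positive eigenvalue, so the trace distance equals its largest eigenvalue.
This is at most the largest eigenvalue of $\ketbra\psi\psi-\ketbra xx$, which is the
larger root of
\begin{equation}
 h(z)=z^2-(1-\|x\|^2)z-\|x\|^2+|\braket\psi x|^2 .
\end{equation}
As $h(0)\le0$, this root is at most $1-\phi^2>0$ if $h(1-\phi^2)\ge0$. It is therefore
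sufficient that
\begin{equation}
 m^2\ge\phi^2\left(\|x\|^2+1-\phi^2\right).
 \label{crit}
\end{equation}

Assume (a). Then $m^2\le\|x\|^2\le(1+\phi)m-\phi$, that is $(m-1)(m-\phi)\le0$, and so
$m\ge\phi$. Using (a) once more,
\begin{equation}
 m^2-\phi^2\left(\|x\|^2+1-\phi^2\right)\ge(m-\phi)(m+\phi-\phi^2-\phi^3)\ge0 .
\end{equation}

Assume (b), and put $R=-\ln\phi\le\ln2$ and $s=R-u\in[0,R]$. Equation~\eqref{crit}
becomes
\begin{equation}
 \sin^2\theta\le(1-e^{-2R})(1-e^{-2s}).
 \label{critb}
\end{equation}
The left-hand side is at most $R^2-u^2=s(2R-s)\le Rs(2-s/\ln2)$. On the right-hand
side, concavity gives $1-e^{-2R}\ge3R/(4\ln2)$, and
$1-e^{-2s}=2e^{-s}\sinh s\ge2se^{-s}$. Thus Eq.~\eqref{critb} follows from
\begin{equation}
 \tfrac32e^{-s}+s\ge2\ln2 .
\end{equation}
The minimum of the left-hand side is $1+\ln\frac32$, which exceeds $2\ln2$ because
$e>\frac83$.

\section{Infinite-dimensional near environments}
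\label{appinf}

Let $\cH_{\rm n}$ be separable, and let $T_t$ be a strongly continuous semigroup of
channels on the trace class with stationary state $\omega$. We take for $\cK$ the
Hilbert-Schmidt closure of the operators $A\Omega$ with $A$ bounded. The contraction
semigroups $C_t$ and $S_t$ are weakly, and hence strongly, continuous.
Equation~\eqref{intertwine} holds as before. Equations~\eqref{dirichlet} and
\eqref{wdef} are to be read on the domain of $G$.

Suppose first that $V$ is bounded. We use the following theorem of Phillips
\cite{Phillips}. If $G$ generates a strongly continuous semigroup and $A(t)$ is a
continuously differentiable family of bounded operators, then for initial data in the
domain of $G$ the Dyson series of $\dot\xi=(G+A(t))\xi$ is a continuously
differentiable solution with values in that domain. This applies to Eq.~\eqref{xieq},
since $G\Omega=0$. The master equation is defined by its Dyson series as well, and its
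propagator is a channel, being a strong limit of products of channels. The series for
$Z$ and $\xi\Omega$ agree term by term. All steps in the proofs of
Theorems~\ref{thm1} and \ref{thm2} are then valid as written.

Now let $V$ be unbounded and self-adjoint, with $\|B\|\le g$. By a solution of
Eq.~\eqref{master} we mean a continuous family of states with
\begin{equation}
 \rho(t)=T_t\rho(0)-i\int_0^tT_{t-s}[V(s),\rho(s)]\,ds
\end{equation}
for which $\Tr\{\rho(s)V(s)^2\}$ is locally bounded. In Section~\ref{seccav} the latter
condition is met by solutions with locally bounded mean photon number. Let $\Pi_M$ be
the spectral projector of $V$ on $[-M,M]$ and put
\begin{equation}
 V_M=V\Pi_M-h_M,\qquad h_M=\Tr_{\rm n}(\omega V\Pi_M).
\end{equation}
The coupling $V_M$ is bounded and has zero mean, and $\|B_M\|\le\|B\|$. As $d$ is
finite, both $\|h_M\|$ and $\epsilon_M=\|B-B_M\|$ tend to zero. If $\rho_M$ is the
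solution with coupling $V_M$, Duhamel's formula and the contractivity of channels give
\begin{equation}
 \|\rho(t)-\rho_M(t)\|_1\le2t\|h_M\|
 +2\int_0^t\left[\Tr\{\rho(s)V(s)^2(1-\Pi_M(s))\}\right]^{1/2}ds .
\end{equation}
The right-hand side tends to zero by dominated convergence. The reduced channels
therefore converge, and Theorem~\ref{thm1} passes to the limit.

For Theorem~\ref{thm2} we also add to $\cL$ the generator
$\rho\mapsto\epsilon_M(\omega\Tr\rho-\rho)$. This changes the state by at most
$2\epsilon_Mt$ in trace norm and replaces $G$ by $G-\epsilon_MQ$. Since
\begin{equation}
 \|B_M^\dagger y\|\le\sqrt{w\cE(y)}+\epsilon_M\|Qy\|
 \le(w+\epsilon_M)^{1/2}\left(\cE(y)+\epsilon_M\|Qy\|^2\right)^{1/2},
\end{equation}
the approximating model satisfies Eq.~\eqref{wdef} with $w+\epsilon_M$. Letting
$M\to\infty$ gives the claim.

\section{Relaxation rates of the cavity}
\label{appcav}

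The spectrum of the thermally damped oscillator is known \cite{CFL}. We derive the form
that we need in the two-mode representation of Araki and Woods \cite{Araki}. The vectors
\begin{equation}
 v(\alpha)=e^{(\bar n+1/2)|\alpha|^2}e^{\alpha a^\dagger-\alpha^*a}\,\Omega
\end{equation}
span a dense subspace of $\cK$, and
$\langle v(\alpha),v(\beta)\rangle=\exp[(\bar n+1)\alpha^*\beta+\bar n\alpha\beta^*]$. The
two-mode vectors
\begin{equation}
 \exp\left(\sqrt{\bar n+1}\,\alpha\, b_1^\dagger+\sqrt{\bar n}\,\alpha^*b_2^\dagger\right)\ket{0,0}
\end{equation}
have the same inner products. Their derivatives with respect to $\alpha$ and $\alpha^*$
generate all number states, of the first mode only if $\bar n=0$. Identifying the two
families thus defines a unitary map. The first derivatives at $\alpha=0$ show that
$a^\dagger\Omega$ and $a\Omega$ lie in the subspace $N_1+N_2=1$.

The three parts of Eq.~\eqref{cavity} commute. The thermal damping maps the displacement
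operator with argument $\alpha$ to the one with argument $\alpha e^{-\kappa t/2}$,
multiplied by $\exp[-(\bar n+\frac12)|\alpha|^2(1-e^{-\kappa t})]$. It therefore maps
$v(\alpha)$ to $v(\alpha e^{-\kappa t/2})$, that is, it acts as
$e^{-\kappa t(N_1+N_2)/2}$. A phase rotation $\alpha\to\alpha e^{i\varphi}$ acts as
$e^{i\varphi(N_1-N_2)}$. The Hamiltonian produces the rotation $\varphi=\nu t$, and the
dephasing is the average over a centred Gaussian $\varphi$ of variance $\gamma t$.
Altogether $C_t=\exp[-t\Gamma+i\nu t(N_1-N_2)]$, with $\Gamma$ as in Eq.~\eqref{Gamma}.

\end{document}
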